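\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url,hyperref,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\G}{\mathrm{gr}_\mm(R)}
\newcommand{\ov}{\overline}

\title[Tangent cones of monomial curves and B\'ezout's inequality]
{The multiplicity of tangent cones of monomial curves via B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the tangent cone of a monomial curve has codimension $c$, has equations of degree at most $d$, and is not a complete intersection.
Sammartano proved that its multiplicity is at most $d^c-(d-1)d^{c-2}$, and that only Cohen--Macaulay almost complete intersections reach this value.
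We give a short proof of both statements, over any field, by setting the last variable equal to zero and applying B\'ezout's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider a standard graded algebra $G$ of codimension $c$ over a field $\Bbbk$, with equations of degree at most $d$.
B\'ezout's inequality says that its multiplicity $e(G)$ is at most $d^c$, a value reached only by complete intersections.
For all other algebras one expects a definite gap below $d^c$.
Estimates for this gap can be found in \cite{CD21,E09,HMMS15}.

The exact gap is known for tangent cones of monomial curves.
Given a numerical semigroup $\Lambda$ with minimal generators $n_0<\cdots<n_c$, let $R=\Bbbk\llbracket\Lambda\rrbracket=\Bbbk\llbracket t^{n_0},\ldots,t^{n_c}\rrbracket$ and let $\mm$ be its maximal ideal.
The tangent cone of the corresponding curve has coordinate ring $G=\G=\bigoplus_{j\geq 0}\mm^j/\mm^{j+1}$, of dimension $1$, codimension $c$ and multiplicity $n_0$.
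Suppose that $G$ is not a complete intersection.
Herzog and Stamate showed that $e(G)\leq 2^c-2^{c-2}$ when $G$ is quadratic and Cohen--Macaulay, with equality only for almost complete intersections, and asked whether the Cohen--Macaulay hypothesis can be dropped \cite[Theorem 1.9, Question 1.11]{HS17}.
Sammartano \cite{Sa19} showed that it can, and extended the result to all $d$.
His result is Theorem \ref{Theorem} below.

The proof in \cite{Sa19}, which is the only one we know of for the full statement, degenerates $G$ to a monomial algebra.
From the binomial relations of $\Lambda$ it builds $c+1$ equations of degree $d$ with controlled leading monomials.
It then computes the multiplicity of the ideal of these monomials, using a primary decomposition, and solves an optimization problem in $c$ integer variables.
Semicontinuity carries the conclusions back to $G$.
As noted there, the inequality would also follow from the Eisenbud--Green--Harris conjecture \cite{EGH93}.
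A proof of that conjecture in characteristic zero, based on division algebras and topological $K$-theory, is presented in the recent preprint \cite{O26}.

The purpose of this note is to give a simpler proof, with no monomial orders, binomial relations, semicontinuity or optimization lemma.
The last variable $x$ satisfies $x^d=0$ in $G$, so $G$ consists of $d$ layers $x^jG/x^{j+1}G$, each a quotient of $G/xG$.
If $G/xG$ is not a complete intersection, we use induction.
If it is, then $G$ must have a \emph{reducible} equation $x^ah$ with $0<a<d$ and $\deg h\leq d-a$, or else an equation $x^a$, in which case we put $h=1$.
The factor $h$ kills the last $d-a$ layers, and B\'ezout's inequality gives
$$
e(G)\leq a\,d^{c-1}+(d-a)^2d^{c-2}=d^c-a(d-a)d^{c-2}.
$$
The same count settles the case of equality.

Two ingredients come from earlier work.
The observation that nilpotency forces a pure power to occur in one of the equations is used in \cite[Lemma 1.6]{HS17} and in \cite{Sa19}.
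Filtering along the linear factors of an equation, in order to induct on the number of variables, is the method of Abedelfatah \cite[Section 4]{A15}; see also the decompositions in \cite[Section 2]{CD21}.
Those papers compare Hilbert functions with those of lex-plus-powers ideals, which we do not need to do.
Our count also resembles the inductive step in the Schwartz--Zippel lemma \cite{Sc80}.

Section \ref{SectionMain} contains the whole proof.
In Section \ref{SectionExtremal} we read off from it the Hilbert series of the tangent cones that reach the bound.

\section{Main result}\label{SectionMain}

We use only basic facts on graded rings and regular sequences, as in \cite{E95}.
Extending the field affects neither the hypotheses nor the conclusions of the theorem, so we take $\Bbbk$ to be infinite.

For a finitely generated graded module $M$ of dimension at most $1$, let $e(M)$ be the value of $\dim_\Bbbk M_n$ for $n\gg0$.
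It is the multiplicity if $\dim M=1$, it is zero exactly when $M$ has finite length, and it is additive on short exact sequences.
A module of dimension $1$ is Cohen--Macaulay if and only if it has no nonzero submodule of finite length.
This property is preserved by extensions, and it has the following consequence.
\begin{itemize}
\item[$(*)$] If $M$ is Cohen--Macaulay of dimension $1$, then every graded surjection $M\to N$ with $e(M)=e(N)$ is an isomorphism.
\end{itemize}

Here is the standard form of B\'ezout's inequality that we need, with its usual proof.

\begin{lemma}\label{Lemma}
Let $\fa\subseteq S=\Bbbk[x_0,\ldots,x_s]$ be an ideal generated by forms of degree at most $d$, with $\dim S/\fa\leq1$.
If $\fa$ contains a nonzero form $h$ of degree at most $b$, where $1\leq b\leq d$, then $e(S/\fa)\leq b\,d^{s-1}$.
Equality holds only if $\fa$ is generated by a regular sequence of $s$ forms, of degrees $b,d,\ldots,d$.
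\end{lemma}

\begin{proof}
We may assume $e(S/\fa)>0$, so that $\fa$ has height $s$.
The forms of degree $d$ in $\fa$ generate an ideal with the same radical as $\fa$.
By prime avoidance, $s-1$ of them extend $h$ to a regular sequence.
The quotient of $S$ by this sequence is Cohen--Macaulay of dimension $1$ and multiplicity $(\deg h)\,d^{s-1}$, and it maps onto $S/\fa$.
This gives the inequality, and $(*)$ gives the last assertion.
\end{proof}

\begin{thm}[Sammartano \cite{Sa19}]\label{Theorem}
Let $c,d\geq2$, and let $G=\G$, where $R=\Bbbk\llbracket\Lambda\rrbracket$ for a numerical semigroup $\Lambda$.
Suppose that $G$ has codimension $c$, has defining equations of degree at most $d$, and is not a complete intersection.
Then
$$
e(G)\leq d^c-(d-1)d^{c-2},
$$
and equality implies that $G$ is Cohen--Macaulay and an almost complete intersection.
\end{thm}

\begin{proof}
Write $G=P/J$, where $P=\Bbbk[x_0,\ldots,x_c]$ and $x_i$ maps to the class of $t^{n_i}$ in $\mm/\mm^2$.
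Give the variables the weights $n_0<\cdots<n_c$. Then:
\begin{itemize}
\item[(A)] $J$ is generated by forms of degree at most $d$ that are also homogeneous for the weights;
\item[(B)] $\sqrt J=(x_1,\ldots,x_c)$.
\end{itemize}
Indeed, each $\mm^j$ is generated by powers of $t$, so the exponent of $t$ defines a second grading on $G$, and (A) follows.
For $i\geq1$ we have $(t^{n_i})^{n_0}=(t^{n_0})^{n_i}\in\mm^{n_0+1}$, so $x_i^{n_0}\in J$.
Since $\dim G=1$, this gives (B).

We prove the theorem for every $G=P/J$ that satisfies (A) and (B) and is not a complete intersection, by induction on $c\geq0$.
For $c=0$ there is no such $G$, since (B) forces $J=0$.
Let $c\geq1$ and put $x=x_c$.

As $J$ contains a power of $x$, some monomial $x^k$ with $k\leq d$ occurs in one of the generators in (A).
No other monomial occurs in that generator, because all other monomials of degree $k$ have smaller weight.
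Hence $x^d\in J$.

Let a bar denote reduction modulo $x$.
The ideal $\ov J\subseteq\Bbbk[x_0,\ldots,x_{c-1}]$ again satisfies (A) and (B).
Among the generators of $J$, choose $f_1,\ldots,f_m$ whose images minimally generate $\ov J$.
In each of the two cases below we specify a graded ideal $K$ with $(f_1,\ldots,f_m,x^d)\subseteq K\subseteq J$, and we set $B=P/K$.
Then $x^dB=0$ and $B/xB=\ov G$.
Thus each layer $L_j=x^jB/x^{j+1}B$ is a quotient of $\ov G$, up to a shift, and
\begin{equation}\label{Layers}
e(G)\leq e(B)=e(L_0)+\cdots+e(L_{d-1}).
\end{equation}

\underline{Case 1}: $\ov G$ is not a complete intersection.
Take $K=(f_1,\ldots,f_m,x^d)$.
By \eqref{Layers} and induction,
$$
e(G)\leq d\,e(\ov G)\leq d\big(d^{c-1}-(d-1)d^{c-3}\big)=d^c-(d-1)d^{c-2}.
$$

\underline{Case 2}: $\ov G$ is a complete intersection.
Then $m=c-1$ and $e(\ov G)\leq d^{c-1}$.
Since $J$ cannot be generated by $c$ elements, it contains a form $g\notin(f_1,\ldots,f_m,x^d)$ of degree at most $d$.
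After subtracting a homogeneous combination of the $f_i$, we may assume $\ov g=0$.
Therefore
$$
g=x^ah,\qquad\text{with}\quad 1\leq a\leq d-1,\quad \ov h\neq0,\quad \deg h\leq d-a.
$$
Take $K=(f_1,\ldots,f_m,x^d,g)$.
For $j\geq a$ the layer $L_j$ is killed by $h$, so it is a quotient of $\ov G/(\ov h)$.
Lemma \ref{Lemma}, applied to $\ov J+(\ov h)$, gives $e(\ov G/(\ov h))\leq(d-a)d^{c-2}$.
By \eqref{Layers},
$$
e(G)\leq a\,d^{c-1}+(d-a)^2d^{c-2}=d^c-a(d-a)d^{c-2}\leq d^c-(d-1)d^{c-2}.
$$

Finally, suppose that $e(G)=d^c-(d-1)d^{c-2}$, so that all the estimates used above are equalities.
In Case 1, induction shows that $\ov G$ is Cohen--Macaulay and that $m=c$.
In Case 2, Lemma \ref{Lemma} shows that $\ov G/(\ov h)$, like $\ov G$, is a complete intersection of dimension $1$.
So in both cases $K$ has $c+1$ generators, and each layer is a quotient of a one-dimensional Cohen--Macaulay ring with the same multiplicity.
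By $(*)$ the layers are isomorphic to these rings, up to shifts, and hence $B$ is Cohen--Macaulay.
Since $e(B)=e(G)$, applying $(*)$ once more gives $B=G$.
Thus $G$ is Cohen--Macaulay and $J=K$ has $c+1$ generators.
\end{proof}

\section{The extremal case}\label{SectionExtremal}

When the bound is reached, the proof identifies every layer of $G$.
This yields the Hilbert series $H_G(z)$, which can also be obtained from the free resolution computed in \cite[Section 3]{Sa19}.
We write $[k]=1+z+\cdots+z^{k-1}$.

\begin{cor}
If equality holds in Theorem \ref{Theorem}, then
$$
(1-z)H_G(z)=[d]^c-z^d\,[d-1]\,[d]^{c-2}.
$$
\end{cor}

\begin{proof}
We follow the same induction.
Equality cannot hold for $c=1$, where the bound is not an integer.
In Case 1 the ring $\ov G$ also reaches its bound, and $H_G=[d]\,H_{\ov G}$.
In Case 2 the first $a$ layers are complete intersections of degrees $d,\ldots,d$, and the others are complete intersections of degrees $d-a,d,\ldots,d$.
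As $L_j$ is generated in degree $j$, we get
$$
(1-z)H_G(z)=[a][d]^{c-1}+z^a[d-a]^2[d]^{c-2}=[d]^c-z^d[a][d-a][d]^{c-2}.
$$
Moreover $a(d-a)=d-1$, so $a$ is $1$ or $d-1$, and $[a][d-a]=[d-1]$.
\end{proof}

Semigroups reaching the bound exist for all $c,d\geq2$ by \cite[Section 3]{Sa19}.
The layers are easy to see in those with $c=2$.

\begin{example}
Let $n=d^2-d+1$ and $\Lambda=\langle n,n+1,n+d\rangle$.
It is shown in \cite{Sa19} that $J=(x_1^d-x_0^{d-1}x_2,\ x_2^d,\ x_1x_2^{d-1})$.
We are in Case 2, with $\ov G=\Bbbk[x_0,x_1]/(x_1^d)$, $a=d-1$ and $h=x_1$.
The $d$ layers have multiplicities $d,\ldots,d,1$, which add up to $n$.
\end{example}

We end with a comment on the scope of the argument.

\begin{remark}
The weights served only to show that, at each step of the induction, the ideal contains the $d$-th power of the last variable.
So the proof applies to any one-dimensional algebra $P/J$ such that $J$ is generated by forms of degree at most $d$ and
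$$
x_i^d\in J+(x_{i+1},\ldots,x_c)\qquad\text{for } i=1,\ldots,c.
$$
The main construction of \cite{O26} produces triangular relations of this shape for an arbitrary regular sequence over $\mathbb C$, after extending the coefficients to a division algebra.
For tangent cones of monomial curves they already hold in the given coordinates.
\end{remark}

\end{document}
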